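\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Degrees of Freedom of Interference and Broadcast Channels with Channel-Dependent Antenna Switching in the Absence of CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian networks with constant channels, reconfigurable receive antennas, and no channel state information at the transmitters (CSIT) are studied. Each receiver may use its own channel knowledge to choose its mode switching pattern. The $K$-user single-antenna interference channel is shown to have sum degrees of freedom (DoF) arbitrarily close to $K/2$, the value under perfect CSIT, with a finite number of preset modes that does not depend on the signal-to-noise ratio. The best known schemes with predetermined switching achieve about $\sqrt K/2$. In the limit of many modes, the information-theoretic DoF region of the $K$-user multiple-input and multiple-output (MIMO) interference channel is determined for every antenna configuration. Matching bounds are also given for downlink cellular networks and for MIMO broadcast channels, where the DoF can strictly exceed the linear DoF. Finally, in single-antenna networks, every DoF tuple achievable by linear precoding with perfect CSIT can be approached with no CSIT.
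\end{abstract}

\section{Introduction}

Interference alignment (IA) gives the $K$-user interference channel (IC) a total of $K/2$ \emph{degrees of freedom} (DoF), over time-varying channels \cite{CJ} and over almost all constant channels \cite{Mot}. Both constructions need precise global channel state information at the transmitters (CSIT). A central question since then has been how much of the gain remains when the transmitters do not know the channel.

Under isotropic fading with no CSIT \cite{Huang,Vaze}, and even under finite precision CSIT \cite{DJ}, the sum DoF with single-antenna receivers collapse to one. Alignment survives if the channel belongs to a finite set that stays fixed as the signal-to-noise ratio (SNR) grows \cite{GJW,MA}. For channels drawn from a continuum, Jafar introduced \emph{blind IA} \cite{Jafar}. It attains $K/2$ if the direct and cross links of each receiver happen to have suitably different coherence patterns.

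Gou, Wang, and Jafar \cite{GWJ} created coherence patterns artificially with \emph{reconfigurable antennas}, which switch among finitely many preset modes. Their broadcast channel (BC) scheme was extended to multiple-input and multiple-output (MIMO) systems in \cite{WGJ}. Yang, Jeon, and Kim \cite{YJK} found the sum \emph{linear} DoF (LDoF) of the MIMO BC for all antenna configurations, and of the MIMO IC when no receiver has more modes than its transmitter has antennas. Extra modes do help in the IC. With single antennas they give $6/5$ LDoF for three users \cite{Wang} and $2K/(K+2)$ for $K$ users \cite{AI}. The largest value reported is $\max_r Kr/(r^2-r+K)\approx\sqrt K/2$, which is also stated as an upper bound for linear schemes in \cite{YSL,JA}. The obstacle is that a switch changes all links of a receiver at once, so that direct and cross links always share one coherence pattern.

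In these works the receivers know the channel but switch in a predetermined order. Channel-dependent selection has been used in other ways. Opportunistic alignment looks for a candidate whose interference is already aligned, and needs a number of candidates that grows as a power of the SNR \cite{JPS,LC}. Other methods tune antenna positions continuously in line-of-sight or single-path channels \cite{LE,ZLZ}. Neither applies to a fixed set of generic modes, where the interference is strong in every mode.

In this paper we keep the constant channel model of \cite{YJK} and \emph{let each receiver choose its switching pattern from its own channel}. There is no feedback and no cooperation. Our contributions are as follows. 1) We show that a fixed number of modes gives $K/2-\epsilon$ DoF. More generally, in single-antenna networks the DoF of every linear scheme with perfect CSIT can be approached without CSIT. 2) We prove converses for arbitrary codes and switching rules. They match our schemes in the limit of many modes, for the MIMO IC with any antenna numbers, for MIMO BCs in which some users have conventional antennas, and for symmetric cellular networks.

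The idea is to index time by a long tuple with one coordinate for every quantized channel state. The transmitters apply, along each coordinate, a unitary precoder designed for that state. A receiver switches along the coordinate of its true state. Its channel is then constant along all other coordinates, so the precoders designed for the wrong states commute with the channel and can be undone at no cost. It remains to find useful \emph{unitary} precoders for a known state. For this we prove that any small generic change in the joint spectrum of generic commuting Hermitian matrices can be produced by a unitary conjugation, up to an error of small rank.

Section \ref{sec:model} describes the network and Section \ref{sec:main} states the results. Sections \ref{sec:conv} and \ref{sec:ach} contain the converse and achievability proofs, and Section \ref{sec:end} discusses what remains open. Appendix \ref{app:ex} gives a short explicit scheme for the single-antenna IC.

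\section{System Model}\label{sec:model}

\subsection{Notation}
We write $[a]=\{1,\dots,a\}$ and $a^+=\max(a,0)$. For a tuple $\mathbf d$, the operation $(\mathbf d-\epsilon)^+$ acts on each entry. For a matrix $\mathbf A$, the symbols $\mathbf A^\dagger$, $\mathcal R(\mathbf A)$, $\|\mathbf A\|$, $\|\mathbf A\|_F$, and $\mathbf A[l,a]$ denote its conjugate transpose, column space, operator norm, Frobenius norm, and $(l,a)$ entry. The Kronecker and entrywise products are $\otimes$ and $\circ$.

\subsection{Networks with Reconfigurable Antennas}
There are $J$ transmitters and $K$ receivers, also called users. Transmitter $j$ has $M_j$ antennas, and $M=\sum_jM_j$. User $k$ has $L_k$ RF-chains and $N_k\ge L_k$ preset modes, and $L_{\max}=\max_kL_k$. At time $t$ it receives
\begin{equation}
\mathbf y_k(t)=\boldsymbol\Gamma_k(t)\mathbf H_k\mathbf x(t)+\mathbf z_k(t).
\end{equation}
Here $\mathbf x(t)\in\mathbb C^M$ stacks the inputs $\mathbf x_j(t)$, the matrix $\boldsymbol\Gamma_k(t)$ selects $L_k$ distinct rows of $\mathbf H_k\in\mathbb C^{N_k\times M}$, and the noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. Each transmitter has average power at most $P$. A symbol without a time index denotes the whole block.

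The entries of $\mathbf H=(\mathbf H_1,\dots,\mathbf H_K)$ are i.i.d.\ with a density and finite variance, and are constant in time. The users know $\mathbf H$, and the transmitters know only its law. The one substantive change from \cite{YJK} is that $\boldsymbol\Gamma_k(t)$ may be a measurable function of $\mathbf H$. In our schemes, user $k$ needs only $\mathbf H_k$. We denote by $\mathcal C$ a set of \emph{conventional} users, for which $N_k=L_k$. It is empty unless stated otherwise.

For each pair $(k,j)$ in a given message set, transmitter $j$ has an independent uniform message $W_{kj}$ for user $k$. The IC has $J=K$ and the pairs $(k,k)$. The BC has $J=1$. The X network has all pairs. When each user has one message, we drop the index $j$.

\section{Degrees of Freedom and Main Results}\label{sec:main}

\subsection{Degrees of Freedom}
No linearity is imposed on encoders or decoders.

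\begin{definition}
A tuple $\mathbf d=(d_{kj})$ is achievable if there are codes indexed by $P$, with block lengths $n(P)$ and rates $R_{kj}(P)$, such that $R_{kj}(P)/\log P\to d_{kj}$ and the error probability, averaged over messages, noise, and $\mathbf H$, tends to zero as $P\to\infty$. The DoF region $\mathcal D$ is the closure of the set of achievable tuples. The sum DoF is $d_\Sigma=\max_{\mathbf d\in\mathcal D}\sum d_{kj}$.
\end{definition}

\begin{definition}
Fix the $M_j$, the $L_k$, the message set, and $\mathcal C$. A set $\mathcal D^*$ is the \emph{limiting DoF region} if both of the following hold.
\begin{itemize}
\item $\mathcal D\subseteq\mathcal D^*$ for all values of $N_k$, $k\notin\mathcal C$.
\item For every $\epsilon>0$ there is an $N_0$, depending only on $\epsilon$, $M$, and $L_{\max}$, such that $(\mathbf d-\epsilon)^+\in\mathcal D$ for all $\mathbf d\in\mathcal D^*$ whenever $N_k\ge N_0$ for all $k\notin\mathcal C$.
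\end{itemize}
\end{definition}

In particular, the number of modes is fixed before $P$ tends to infinity.

\subsection{Main Results}

\begin{theorem}\label{th:ic}
The limiting DoF region of the $K$-user MIMO IC consists of all nonnegative tuples such that, for every $k$, $d_k\le M_k$ and
\begin{equation}\label{eq:ic}
d_k+\sum_{j\ne k}\frac{\ell_j}{M_j}\,d_j\le L_k
\end{equation}
for all integers $0\le\ell_j\le M_j$ with $\sum_{j\ne k}\ell_j\le L_k$.
\end{theorem}
\begin{IEEEproof}
See Sections \ref{sec:conv1} and \ref{sec:ach1}.
\end{IEEEproof}

\begin{corollary}\label{cor:siso}
For the IC with $K\ge3$, $M_k=L_k=1$, and $N_k=N$, there is a constant $c_K$ such that
\[
\frac K2-c_KN^{-1/(2K-4)}\le d_\Sigma\le\frac K2 .
\]
\end{corollary}
\begin{IEEEproof}
Here \eqref{eq:ic} gives $d_k+d_j\le1$ for $j\ne k$. The lower bound is proved in Appendix \ref{app:ex}.
\end{IEEEproof}

\begin{example}
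Let $M_k=M_0$ and $L_k=L\le(K-1)M_0$. Then $d_\Sigma$ tends to $KM_0L/(M_0+L)$. For $K\ge(M_0+L)/\gcd(M_0,L)$, this is the sum DoF of the conventional MIMO IC with perfect CSIT \cite{GMK}.
\end{example}

We next consider the BC.

\begin{theorem}\label{th:bc}
Let $M>L_{\max}$ and let $\mathcal C$ be arbitrary. The limiting DoF region of the $K$-user MIMO BC consists of all nonnegative tuples satisfying
\begin{align}
\frac{d_k}{L_k}+\sum_{i\ne k}\frac{d_i}{M}&\le1\qquad\text{for all }k\notin\mathcal C,\label{eq:bc1}\\
\sum_{k\in\mathcal C}\frac{d_k}{L_k}+\sum_{k\notin\mathcal C}\frac{d_k}{M}&\le1.\label{eq:bc2}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Sections \ref{sec:conv2} and \ref{sec:ach2}.
\end{IEEEproof}

\begin{example}\label{ex:gap}
Let $K=2$, $L_1=L_2=1$, and $M\ge2$, and let user 2 be conventional. By \cite[Theorem 1]{YJK}, the sum LDoF is $1$ for every $N_1$. By Theorem \ref{th:bc}, the sum DoF tends to $2M/(M+1)$.
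\end{example}

\begin{remark}
The LDoF of \cite{YJK} are defined by exact rank conditions on beamformers that do not depend on $P$. Channel-dependent switching does not change them. Indeed, a given block length has finitely many patterns, so one pattern must work with positive probability. It then works almost surely, since the rank of a polynomial matrix is constant almost everywhere. Example \ref{ex:gap} therefore separates DoF from LDoF within one model. Our beamformers depend on $P$ and align interference only down to the noise level. On the other hand, if $N_k\ge M>L_{\max}$ for all $k$, then \eqref{eq:bc1} shows that the region of \cite[Theorem 2]{YJK} is optimal among all codes and switching rules.
\end{remark}

\begin{theorem}\label{th:cell}
Consider $J\ge2$ mutually interfering cells. Each has a transmitter with $M_0$ antennas that serves $U$ users with $L\le M_0$ RF-chains each. Then
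\[
d_\Sigma\le J\,\frac{UM_0L}{M_0+UL},
\]
and $d_\Sigma$ tends to this value as $\min_kN_k\to\infty$.
\end{theorem}
\begin{IEEEproof}
See Sections \ref{sec:conv1} and \ref{sec:ach2}.
\end{IEEEproof}

The value per cell does not depend on the number of cells. It equals the decomposition inner bound known under perfect CSIT \cite{SY}. The last theorem applies even where the DoF under perfect CSIT are unknown.

\begin{theorem}\label{th:all}
Let $M_j=L_k=1$ for all $j,k$, with any message set. Suppose that $\mathbf d$ is achievable by linear precoding and zero-forcing for almost every realization of a channel whose coefficients are i.i.d.\ $\mathcal{CN}(0,1)$ over links and time and are known in advance to all nodes. Then, in the model of Section \ref{sec:model}, $(\mathbf d-\epsilon)^+\in\mathcal D$ whenever all $N_k\ge N_0(\epsilon,J)$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:ach3}.
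\end{IEEEproof}

\begin{example}
By \cite{CJX} and Theorem \ref{th:all}, the single-antenna X network approaches $JK/(J+K-1)$ DoF with no CSIT. Lemma \ref{lem:outer} below gives the matching upper bound.
\end{example}

\section{Converse}\label{sec:converse}\label{sec:conv}

Throughout this section, $o$ abbreviates $o(n\log P)$.

\subsection{Converse of Theorems \ref{th:ic} and \ref{th:cell}}\label{sec:conv1}

As in \cite{GWJ}, we compare a user with independent copies of itself. The selected rows are not exchangeable when the selection depends on the channel, so we replace the usual symmetry argument by a Brascamp--Lieb inequality. We need two lemmas.

\begin{lemma}\label{lem:noise}
Let $\mathbf z,\mathbf z'$ be independent standard Gaussian vectors, independent of $(\mathbf x,T)$. If $\mathbf C$ has $r$ rows, then
\[
I(\mathbf x;\mathbf{CAx}+\mathbf z'|T)\le I(\mathbf x;\mathbf{Ax}+\mathbf z|T)+r\log(1+\|\mathbf C\|^2).
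\]
\end{lemma}
\begin{IEEEproof}
Call the two outputs $\mathbf y'$ and $\mathbf y$. The excess is at most $I(\mathbf x;\mathbf y'|\mathbf y,T)\le h(\mathbf y'-\mathbf{Cy})-h(\mathbf z')=\log\det(\mathbf I+\mathbf{CC}^\dagger)$.
\end{IEEEproof}

\begin{lemma}\label{lem:bl}
Let $1\le\ell\le m$. There is a measurable function $c$ of $\mathbf B_1,\dots,\mathbf B_m\in\mathbb C^{\ell\times m}$, finite almost everywhere, such that
\[
\ell\,h(\mathbf w)\le\sum_{r=1}^mh(\mathbf B_r\mathbf w)+c
\]
for every random vector $\mathbf w\in\mathbb C^m$ with finite variance and finite differential entropy.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:bl}.
\end{IEEEproof}

These give an outer bound for any message set. Absent messages have $d_{kj}=0$.

\begin{lemma}\label{lem:outer}
Every $\mathbf d\in\mathcal D$ satisfies $\sum_id_{ij}\le M_j$ for all $j$. For every $k$ and all integers $0\le\ell_j\le M_j$ with $\sum_j\ell_j\le L_k$, it also satisfies
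\begin{equation}\label{eq:outer}
\sum_jd_{kj}+\sum_j\frac{\ell_j}{M_j}\sum_{i\ne k}d_{ij}\le L_k .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $W_k$ collect the messages of user $k$. The inputs $\mathbf x_j$ are independent given $W_k$. Put $\beta_j=I(\mathbf x_j;\mathbf x_j+\tilde{\mathbf z}_j|W_k)$, with $\tilde{\mathbf z}_j$ standard Gaussian. Once the messages of the other transmitters are also given, all outputs reduce to noisy linear images of $\mathbf x_j$. Fano's inequality and Lemma \ref{lem:noise} therefore give
\begin{equation}\label{eq:beta}
\beta_j\ge n\sum_{i\ne k}R_{ij}-o .
\end{equation}
The same argument without conditioning on $W_{kj}$ gives $\sum_id_{ij}\le M_j$.

Let $\psi(\mathbf H)\ge0$ be the value of $I(\mathbf x;\mathbf y_k|W_k)$ at the realization $\mathbf H$. Fano's inequality and the power constraint give
\begin{equation}\label{eq:fano}
n\sum_jR_{kj}\le I(\mathbf x;\mathbf y_k|\mathbf H)-\mathbb E\psi+o\le nL_k\log P-\mathbb E\psi+o .
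\end{equation}
This settles the case in which all $\ell_j$ vanish. Since \eqref{eq:outer} is linear in $(\ell_j)$, it suffices to treat the other extreme points of its range. We may thus assume that $\ell_j=M_j$ on a set $\mathcal T$, that $\ell_s=\ell\ge1$ for one $s\notin\mathcal T$, and that the remaining $\ell_j$ vanish. Put $m=\sum_{j\in\mathcal T}M_j$.

Reveal and subtract the inputs outside $\mathcal T\cup\{s\}$, and keep only $m+\ell$ RF-chains. This cannot increase $\psi$. At each time, row operations transform the remaining channel matrix as follows:
\[
\begin{bmatrix}\mathbf A_{11}&\mathbf A_{12}\\\mathbf A_{21}&\mathbf A_{22}\end{bmatrix}
\longmapsto
\begin{bmatrix}\mathbf I_m&\mathbf A_{11}^{-1}\mathbf A_{12}\\\mathbf 0&\mathbf B(t)\end{bmatrix},
\qquad \mathbf B(t)=\mathbf A_{22}-\mathbf A_{21}\mathbf A_{11}^{-1}\mathbf A_{12}\in\mathbb C^{\ell\times M_s}.
\]
Below, $c_1,\dots,c_4$ are almost surely finite functions of the channel realizations. They do not depend on $P$ or the code, because we maximize over the finitely many selection matrices. Let $\mathbf B=\diag(\mathbf B(1),\dots,\mathbf B(n))$. Apply Lemma \ref{lem:noise} to the row operations. Then use the chain rule, first for $\mathbf x_s$ with the lower rows, and then for the inputs in $\mathcal T$ with the upper rows. This gives
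\begin{align}
\psi(\mathbf H)&\ge\sum_{j\in\mathcal T}\beta_j+I(\mathbf x_s;\mathbf B\mathbf x_s+\mathbf z|W_k)-nc_1\notag\\
&\ge\sum_{j\in\mathcal T}\beta_j+h(\mathbf B\mathbf w|W_k)-nc_2,\qquad \mathbf w=\mathbf x_s+\tilde{\mathbf z}_s.\label{eq:psi}
\end{align}
The second line follows by whitening $\mathbf B\tilde{\mathbf z}_s$ and using Lemma \ref{lem:noise} again.

Take $M_s$ independent realizations $\mathbf H^{(r)}$, each with its own switching pattern and matrices $\mathbf B^{(r)}(t)$. For any fixed choice of selection matrices, the $M_s$ Schur complements are independent and have densities. Hence, almost surely, Lemma \ref{lem:bl} applies to all choices at once. Fix such realizations, apply the lemma to $\mathbf w(t)$ given $W_k,\mathbf w(1),\dots,\mathbf w(t-1)$, and sum over $t$. Since conditioning reduces entropy,
\[
\ell\beta_s\le\ell\,h(\mathbf w|W_k)\le\sum_rh(\mathbf B^{(r)}\mathbf w|W_k)+nc_3 .
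\]
Together with \eqref{eq:psi}, this yields
\[
\frac1{M_s}\sum_r\psi(\mathbf H^{(r)})\ge\sum_j\frac{\ell_j}{M_j}\beta_j-nc_4 .
\]
Take expectations on the event $c_4\le\sqrt{\log P}$, whose probability tends to one, and use $\psi\ge0$ elsewhere. As $\beta_j=O(n\log P)$, we obtain $\mathbb E\psi\ge\sum_j\ell_j\beta_j/M_j-o$. Now \eqref{eq:beta} and \eqref{eq:fano} give \eqref{eq:outer}.
\end{IEEEproof}

For the IC, Lemma \ref{lem:outer} is the converse of Theorem \ref{th:ic}. For Theorem \ref{th:cell}, take $\ell_j=L$ for one cell $j$ that does not contain user $k$. Averaging over all such $k$ and $j$ gives $d_\Sigma/(JU)+Ld_\Sigma/(JM_0)\le L$, as required.

\subsection{Converse of Theorem \ref{th:bc}}\label{sec:conv2}

Lemma \ref{lem:outer} with $\ell_1=L_k$ gives \eqref{eq:bc1}. It also gives \eqref{eq:bc2} if $\mathcal C$ is empty. Otherwise we follow \cite{Huang,Vaze}. Let $\mathcal C=[c]$ with $L_1\le\dots\le L_c$. Let $f_k(m)$ be the mutual information between $\mathbf x$ and the outputs of $m$ conventional antennas with i.i.d.\ channels, given those channels and $W_1,\dots,W_k$. The antennas are exchangeable and conditioning reduces entropy, so the increments of $f_k$ are nonincreasing. Hence $f_k(m)/m$ is nonincreasing. Fano's inequality gives $nR_k\le f_{k-1}(L_k)-f_k(L_k)+o$ for $k\le c$. Dividing by $L_k$ and summing,
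\[
n\sum_{k\le c}\frac{R_k}{L_k}\le\frac{f_0(L_1)}{L_1}-\frac{f_c(L_c)}{L_c}+o\le n\log P-\frac{f_c(M)}M+o .
\]
The inverse of the $M\times M$ channel has norm at most $\log P$ with probability tending to one. Thus Lemma \ref{lem:noise} and the argument for \eqref{eq:beta} give
\[
f_c(M)\ge I(\mathbf x;\mathbf x+\tilde{\mathbf z}|W_1,\dots,W_c)-o\ge n\sum_{k>c}R_k-o .
\]
This proves \eqref{eq:bc2}.

\section{Achievability}\label{sec:ach}

We first show that the network can emulate one in which every unknown link gain is multiplied by a \emph{known} time sequence, chosen separately for each link. We then design schemes for the emulated network.

\subsection{Emulation of Modulated Links}\label{sec:emu}

\begin{definition}
A \emph{modulated scheme} of length $q$ consists of precoders $\mathbf V_{kj}\in\mathbb C^{qM_j\times m_{kj}}$ and matrices $\boldsymbol\Lambda_k(u)\in\mathbb C^{L_k\times M}$, $u\in[q]$, where $\boldsymbol\Lambda_k(u)$ is all-one for $k\in\mathcal C$. For $\mathbf G\in\mathbb C^{L_k\times M}$, consider the channel whose matrix in slot $u$ is $\boldsymbol\Lambda_k(u)\circ\mathbf G$. Let $\mathbf F_k(\mathbf G)$ and $\mathbf F'_k(\mathbf G)$ map the symbols of user $k$ and all other symbols, respectively, to its $qL_k$ outputs. The scheme is \emph{valid} if, for every $k$ and almost every $\mathbf G$,
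\begin{equation}\label{eq:valid}
\rank[\mathbf F_k(\mathbf G)\ \mathbf F'_k(\mathbf G)]=\rank\mathbf F'_k(\mathbf G)+\sum_jm_{kj}.
\end{equation}
Its \emph{depth} is $\max_{k,u,l,a}|\boldsymbol\Lambda_k(u)[l,a]-1|$.
\end{definition}

\begin{proposition}\label{prop:emu}
For $0<\epsilon<1$ there is an $N_0=N_0(\epsilon,M,L_{\max})$ with the following property. Suppose that for every $\delta>0$ there is a valid modulated scheme of depth at most $\delta$ with $m_{kj}/q\ge d_{kj}-\delta$ for all messages. If $N_k\ge N_0$ for all $k\notin\mathcal C$, then $(\mathbf d-\epsilon)^+\in\mathcal D$.
\end{proposition}

The key tool is the next lemma. For a list $Z=(\zeta_1,\dots,\zeta_N)$ of points in $\mathbb R^D$, let $\mathbf Z_i$ be the $N\times N$ diagonal matrix of their $i$th coordinates.

\begin{lemma}\label{lem:rank}
Let $D\ge1$ and $0<\epsilon<1$, and let $N$ be sufficiently large in terms of $D$ and $\epsilon$. There is a continuous function $\rho\ge0$ on $(\mathbb R^D)^N$, positive almost everywhere, with the following property. For every $Z$ and almost every $Z'$ with $\max_\nu\|\zeta'_\nu-\zeta_\nu\|<\rho(Z)$, there are a unitary matrix $\mathbf S$ and an orthogonal projection $\boldsymbol\Pi$ of rank at least $(1-\epsilon)N$ such that
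\[
\boldsymbol\Pi\,\mathbf S^\dagger\mathbf Z_i\mathbf S=\boldsymbol\Pi\,\mathbf Z'_i\qquad\text{for all }i\in[D].
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:rank}.
\end{IEEEproof}

We now prove Proposition \ref{prop:emu}. Choose $N$ so that Lemma \ref{lem:rank} holds with error $\epsilon/L_{\max}$ for all $D\le2L_{\max}M$, and put $N_0=L_{\max}N$. Each user $k\notin\mathcal C$ forms $N$ fixed disjoint groups of $L_k$ modes. Let $\mathbf A_\nu\in\mathbb C^{L_k\times M}$ be the channel of group $\nu$. We call $A=(\mathbf A_1,\dots,\mathbf A_N)$ the \emph{state} of the user and view it as a list of points in $\mathbb R^{2L_kM}$.

\subsubsection{Transmit beamforming design}
The construction has four steps.

\textbf{Step 1} (Served states): Fix $0<\alpha<1$. Choose $0<\delta<\alpha$ so that, for each $k\notin\mathcal C$,
\begin{equation}\label{eq:rho}
\delta\max_\nu\|\mathbf A_\nu\|_F<\rho(A)
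\end{equation}
has probability greater than $1-\alpha$. Fix a modulated scheme for this $\delta$, and ignore users to which it sends no symbols.

Both ranks in \eqref{eq:valid} are maximal on an open set of full measure. On this set, let $\sigma_k(\mathbf G)$ be the least singular value of the projection of $\mathbf F_k(\mathbf G)$ onto $\mathcal R(\mathbf F'_k(\mathbf G))^\perp$. It is positive and continuous there. Put $\sigma_k=0$ elsewhere. Call a state \emph{served} if it satisfies \eqref{eq:rho} and if $\sigma_k(\mathbf A_\nu)>\tau$ and $\|\mathbf A_\nu\|_F<1/\tau$ for all $\nu$. Call a conventional user served if $\sigma_k(\mathbf H_k)>\tau$. Choose $\tau>0$ so that each user is served with probability greater than $1-\alpha$. Nothing so far depends on $P$.

\textbf{Step 2} (Unitaries for one state): Let $A$ be a served state of user $k$. By \eqref{eq:rho}, the list $(\boldsymbol\Lambda_k(u)\circ\mathbf A_\nu)_\nu$ is within distance less than $\rho(A)$ of $A$. Entrywise multiplication by $\boldsymbol\Lambda_k(u)$ is invertible. We can therefore choose $\mathbf G_\nu$ near $\mathbf A_\nu$ such that $\sigma_k(\mathbf G_\nu)>\tau$ and Lemma \ref{lem:rank} applies to $A$ and $(\boldsymbol\Lambda_k(u)\circ\mathbf G_\nu)_\nu$ for every $u$. Recombining real and imaginary parts, we obtain unitaries $\mathbf S^A_u$ and projections $\boldsymbol\Pi^A_u$ with
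\begin{equation}\label{eq:local}
\boldsymbol\Pi^A_u(\mathbf S^A_u)^\dagger\diag_\nu(\mathbf A_\nu[l,a])\,\mathbf S^A_u
=\boldsymbol\Pi^A_u\diag_\nu\big(\boldsymbol\Lambda_k(u)[l,a]\,\mathbf G_\nu[l,a]\big)
\end{equation}
for every RF-chain $l$ and transmit antenna $a$.

\textbf{Step 3} (One time coordinate per state): The served states form a bounded set. For each $k\notin\mathcal C$, choose finitely many served states such that every served state is within $P^{-1/2}$ of one of them, in the distance $\max_\nu\|\cdot\|_F$. Let $\mathcal N$ be the disjoint union of these finite sets. Put
\[
\Omega=[N]^{\mathcal N},\qquad Q=|\Omega|,\qquad\bar{\mathbf S}_u=\bigotimes_{A\in\mathcal N}\mathbf S^A_u .
\]
Thus $\bar{\mathbf S}_u$ is a unitary operator on $\mathbb C^\Omega$. A supersymbol consists of $qQ$ time slots, indexed by $(u,\omega)\in[q]\times\Omega$.

\textbf{Step 4} (Transmit signals): For each $\omega$, the transmitters apply the precoders $\mathbf V_{kj}$ to fresh symbols. Let $\xi_a(u,\omega)$ be the resulting value for antenna $a$ in slot $u$. Over the $Q$ slots $(u,\cdot)$, antenna $a$ sends the vector $\bar{\mathbf S}_u\xi_a(u,\cdot)$. This preserves power and uses neither the channel realization nor any other transmitter's messages.

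\subsubsection{Mode switching patterns at receivers}
A served user $k\notin\mathcal C$ picks one of its own points $A\in\mathcal N$ within $P^{-1/2}$ of its true state. In slot $(u,\omega)$ it uses group $\omega(A)$, where $\omega(A)\in[N]$ is the coordinate of $\omega$ indexed by $A$. A user that is not served declares an error.

\subsubsection{Interference cancellation at receivers}
Suppose first that the true state equals $A$. Over the slots $(u,\cdot)$, link $(l,a)$ acts as $\diag_\nu(\mathbf A_\nu[l,a])$ on the tensor factor $A$ and as the identity on every other factor. The user applies $\bar{\mathbf S}_u^\dagger$ to the output of each RF-chain. \emph{The unitaries on all other factors cancel exactly.} It then applies $\boldsymbol\Pi^A_u$ on factor $A$. By \eqref{eq:local}, the result over the whole supersymbol is
\begin{equation}\label{eq:out}
\bar{\boldsymbol\Pi}\left(\bar{\mathbf F}\mathbf s+\bar{\mathbf F}'\mathbf s'+\mathbf E\begin{bmatrix}\mathbf s\\\mathbf s'\end{bmatrix}+\mathbf z\right)
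\end{equation}
with $\mathbf E=\mathbf 0$. Here $\mathbf s$ and $\mathbf s'$ are the desired and interfering symbols, $\mathbf z$ is standard Gaussian,
\[
\bar{\mathbf F}=\diag_\omega\mathbf F_k(\mathbf G_{\omega(A)}),\qquad\bar{\mathbf F}'=\diag_\omega\mathbf F'_k(\mathbf G_{\omega(A)}),
\]
and $\bar{\boldsymbol\Pi}$ is an orthogonal projection whose kernel has dimension at most $\epsilon qQ$.

For a general served state, the channel in each slot differs from the above by at most $P^{-1/2}$. So \eqref{eq:out} holds with $\|\mathbf E\|\le cP^{-1/2}$, where $c$ depends only on the precoders $\mathbf V_{kj}$ and not on $Q$. A conventional user just applies $\bar{\mathbf S}_u^\dagger$. It obtains \eqref{eq:out} with $\bar{\boldsymbol\Pi}=\mathbf I$, $\mathbf E=\mathbf 0$, and $\mathbf H_k$ in place of every $\mathbf G_\nu$.

Finally the user projects onto $\mathcal U=\mathcal R(\bar{\boldsymbol\Pi})\cap\mathcal R(\bar{\mathbf F}')^\perp$, which removes $\bar{\mathbf F}'\mathbf s'$. The projection of $\bar{\mathbf F}$ onto $\mathcal R(\bar{\mathbf F}')^\perp$ has full column rank, with all singular values above $\tau$. The codimension of $\mathcal U$ in that space is at most $\epsilon qQ$. By interlacing, any $r$ columns of $\bar{\mathbf F}$, projected onto $\mathcal U$, have at least $r-\epsilon qQ$ singular values above $\tau$.

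\subsubsection{Achievable DoF}
Use independent Gaussian random codebooks across many supersymbols, with symbol variance $c_0P$. The constant $c_0>0$ is chosen from the modulated scheme to meet the power constraint with slack. For fixed $\mathbf H$, each served user sees a memoryless Gaussian multiple access channel. The covariance of noise plus residual interference is at most $(1+c_0c^2)\mathbf I$. For large $P$, the matrix $\mathbf E$ changes singular values by at most $\tau/2$. Hence any set of desired messages with $r$ symbols in total has mutual information at least
\[
(r-\epsilon qQ)\log(1+c'P)
\]
per supersymbol, given the other desired symbols. The constant $c'>0$ is independent of $P$, $Q$, and the served state.

Thus, for all large $P$, the rates $R_{kj}=(d_{kj}-\epsilon-2\alpha)^+\log P$ satisfy the multiple access constraints at every served user. Whenever all users are served, the random coding error probability tends to zero with the number of supersymbols. By dominated convergence over $\mathbf H$, there are deterministic codes with these rates and error probability at most $(K+1)\alpha$. Letting $\alpha\to0$ sufficiently slowly as $P\to\infty$ proves Proposition \ref{prop:emu}. Note that $N_0$ does not depend on $\alpha$.

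\subsection{Achievability of Theorem \ref{th:ic}}\label{sec:ach1}

Let $\mathbf V_{q,p}$ consist of the first $p$ columns of the $q\times q$ Fourier matrix. Any $p$ of its rows are linearly independent. As in \cite{KRWY}, we use nested signal spaces.

\begin{lemma}\label{lem:one}
A user with $L$ RF-chains hears $M'$ desired antennas, each sending its own $p$ symbols through $\mathbf V_{q,p}$. It also hears interfering antennas that use $\mathbf V_{q,p_1},\mathbf V_{q,p_2},\dots$, where $p_1\ge p_2\ge\cdots$ and the list is padded with zeros. Let the modulation of the interfering links be identically one. If
\[
M'p+p_1+\dots+p_L\le Lq,
\]
then \eqref{eq:valid} holds for almost every modulation of the desired links and almost every $\mathbf G$.
\end{lemma}
\begin{IEEEproof}
Fourier column $\gamma$ is used by $n_\gamma=|\{a:p_a\ge\gamma\}|$ interfering antennas. It contributes at most $\min(L,n_\gamma)$ interference dimensions. So the interference rank is at most $p_1+\dots+p_L$. Since minors are polynomials, it suffices to find one choice of $\mathbf G$ and the modulation for which the total rank is $M'p+p_1+\dots+p_L$.

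Let RF-chain $l$ hear interferer $l$ with gain one, and no other interferer. By hypothesis, there is a bipartite multigraph in which every desired antenna has degree $p\le q$ and chain $l$ has degree at most $q-p_l$. By K\H{o}nig's theorem it has a proper edge coloring with $q$ colors. In slot $u$, give gain one to the desired links of color $u$ and gain zero to the others. Chain $l$ then has at least $p_l$ slots free of desired signals, and these determine the symbols of interferer $l$. After they are removed, each desired antenna is seen alone in $p$ distinct slots, which determine its symbols.
\end{IEEEproof}

Rational points are dense in the polytope of Theorem \ref{th:ic}. Write such a point as $d_j=M_jp_j/q$ with integers $0\le p_j\le q$, and let each antenna of transmitter $j$ use $\mathbf V_{q,p_j}$. Then \eqref{eq:ic} gives the hypothesis of Lemma \ref{lem:one} at each user. Almost every modulation of the direct links is valid, so the depth can be made arbitrarily small. Proposition \ref{prop:emu} finishes the proof.

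\subsection{Achievability of Theorems \ref{th:bc} and \ref{th:cell}}\label{sec:ach2}

We use a version of the supersymbol of \cite{GWJ,YJK}. Divide the users into classes. Give class $i$ positive integers $b_i,c_i$, and put $\theta_i=c_i/b_i$. The slots are the tuples $u\in\prod_i[b_i+c_i]$ in which $u_i>b_i$ for at most one $i$. Their number is $q=(1+\sum_i\theta_i)\prod_ib_i$. A \emph{line} of class $i$ is obtained by fixing $u_{i'}\le b_{i'}$ for all $i'\ne i$ and varying $u_i$. On each such line, every user of class $i$ is sent $c_i$ fresh symbols from each antenna of its transmitter, through $\mathbf V_{b_i+c_i,c_i}$. Its modulation depends only on $u_i$.

The channel of this user is constant along any line of another class $i'$. The last $c_{i'}$ slots of that line belong to no other line. They determine the contribution of the line to all its slots, which can therefore be subtracted. It remains only to decode on a single line of class $i$. If that is possible and the transmitter has $M'$ antennas, the number of symbols delivered to the user per slot is
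\begin{equation}\label{eq:theta}
\frac{M'\theta_i}{1+\sum_{i'}\theta_{i'}} .
\end{equation}

For Theorem \ref{th:cell}, let class $i\in[U]$ contain the $i$th user of every cell, with $b_i=M_0$ and $c_i=L$. Lemma \ref{lem:one} applies on each line, because $M_0L+L^2=L(M_0+L)$. Then \eqref{eq:theta} equals $M_0L/(M_0+UL)$, and Proposition \ref{prop:emu} gives the result.

For Theorem \ref{th:bc}, modulated schemes can be concatenated, so it suffices to treat a nonzero vertex $\mathbf d$ of the region. Let $\mathcal K'$ be its support. Since every $L_k<M$, we have $\sum_kd_k/M<1$. Thus \eqref{eq:bc1} can be tight only for $k\in\mathcal K'$, and \eqref{eq:bc2} only if $\mathcal C$ meets $\mathcal K'$. At least $|\mathcal K'|$ of these constraints are tight at a vertex. So $\mathcal K'$ contains at most one conventional user, and $d_k/L_k+\sum_{i\ne k}d_i/M=1$ for all $k\in\mathcal K'$. The solution is \eqref{eq:theta} with $M'=M$, one class for each $k\in\mathcal K'$, $b_k=M-L_k$, and $c_k=L_k$.

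Take modulations $\boldsymbol\Lambda_k(u)[l,a]=\mu_{k,a}(u_k)$ that do not depend on $l$. On a line, user $k$ has $ML_k$ equations in $ML_k$ symbols. Suppose that $\mu_{k,a}(v)$ is one for $a\in\{v,\dots,v+L_k-1\}$ modulo $M$ and zero otherwise. For generic $\mathbf G$, each slot then reveals the signals of $L_k$ antennas, and each antenna is revealed in $L_k$ slots. The determinant of the system is therefore a nonzero polynomial in $(\mu,\mathbf G)$, and valid $\mu$ exist arbitrarily close to one.

If $\mathcal K'$ contains a conventional user $k_0$, move its modulation to the transmitter. That is, multiply everything sent by antenna $a$ in slot $u$ by $\mu_{k_0,a}(u_{k_0})$, and divide column $a$ of $\boldsymbol\Lambda_k(u)$ by the same number for all $k\in\mathcal K'$. The received signals of these users are unchanged, $\boldsymbol\Lambda_{k_0}$ becomes all-one, and the depth remains arbitrarily small. Proposition \ref{prop:emu} finishes the proof.

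\subsection{Achievability of Theorem \ref{th:all}}\label{sec:ach3}

Given $\delta>0$, take a linear scheme with perfect CSIT, of length $q$, with $m_{kj}/q\ge d_{kj}-\delta$. It works for almost every realization. In particular it works for some realization $\lambda_{kj}(u)$ whose entries are all within $\delta$ of one. Use this realization as the modulation, together with the precoders designed for it. Nonzero entries of $\mathbf G$ only rescale columns of $\mathbf F_k$ and $\mathbf F'_k$, so \eqref{eq:valid} holds. Proposition \ref{prop:emu} applies.

\section{Concluding Remarks}\label{sec:end}

Over constant channels, receivers with finitely many antenna modes can recover nearly all of the DoF gain of interference alignment without any CSIT, provided that their switching depends on their own channels. We determined the resulting limits for MIMO ICs, MIMO BCs, and symmetric cellular networks, with converses for arbitrary codes.

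The result concerns fundamental limits, and the schemes are not practical. The supersymbol length is exponential in a power of $P$, and the channel must stay constant over it. For fixed antenna numbers our general proof uses $\exp(O(\log^2(1/\epsilon)))$ modes, while the scheme of Appendix \ref{app:ex} uses a number polynomial in $1/\epsilon$. We have not determined the exact DoF for every fixed number of modes, nor the coherence time that is necessary. Our results also do not decide whether nonlinear codes can exceed the LDoF under predetermined switching.

\appendices
\section{Proof of Technical Lemmas}

\subsection{Proof of Lemma \ref{lem:bl}}\label{app:bl}

Regard the $\mathbf B_r$ as real $2\ell\times2m$ matrices, which are surjective almost everywhere. Give each the exponent $1/\ell$, so that the scaling condition $\sum_r2\ell/\ell=2m$ holds. By the finiteness criterion of \cite{BCCT}, the Brascamp--Lieb constant is then finite if
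\begin{equation}\label{eq:dim}
\ell\dim\mathcal V\le\sum_r\dim(\mathbf B_r\mathcal V)\quad\text{for all subspaces }\mathcal V\subseteq\mathbb R^{2m}.
\end{equation}
By \cite{CC}, the entropy inequality holds with $c$ equal to $\ell$ times the logarithm of that constant. The constant is a supremum over Gaussian inputs \cite{BCCT}, so it is lower semicontinuous and hence measurable.

Consider \eqref{eq:dim} for arbitrary complex $2\ell\times2m$ matrices and complex subspaces. The tuples that violate it form a Zariski closed set, being a finite union of projections of closed sets along Grassmannians. This set contains all real tuples that violate \eqref{eq:dim}. Now let $\mathbf B_r$ keep the coordinates $r,\dots,r+\ell-1$ modulo $m$ of $\mathbb C^m$. Each of the $2m$ real coordinates is kept by exactly $\ell$ maps. Every subspace $\mathcal V$ projects isomorphically onto some $\dim\mathcal V$ coordinates, so this tuple is outside the closed set. Thus \eqref{eq:dim} can fail only on the zero set of a nonzero polynomial in the real and imaginary parts of the $\mathbf B_r$.

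\subsection{Proof of Lemma \ref{lem:rank}}\label{app:rank}

We construct the graph of $\mathbf S$ from pieces that are almost invariant under the coordinate functions, taking large pieces first. This order comes from the tiling argument of Ornstein and Weiss \cite{OW}. Elek and Grabowski \cite{EG} used such an argument for almost commuting matrices in the rank metric. Here the pieces must also be isotropic for an indefinite form.

It suffices to obtain rank $(1-2\epsilon)N$. Set
\[
b=\lceil24D/\epsilon\rceil,\qquad s=\lceil2^{D+2}\ln(1/\epsilon)\rceil,\qquad\kappa=(2b^s)^D,\qquad N\ge8(\kappa+1)^3/\epsilon .
\]
Let $\mathcal P_m$ be the space of complex polynomials on $\mathbb R^D$ of degree less than $m$ in each variable. Its dimension is $m^D$.

\textbf{Step 1} (General position): Call a list of points \emph{generic} if, for each $m\le2b^s$, no nonzero $p\in\mathcal P_m$ vanishes at $m^D$ of its entries. Equivalently, any $m^D$ of the evaluation functionals on $\mathcal P_m$ are linearly independent. The lists that are not generic form a closed null set. Let $\rho(Z)$ be the distance from $Z$ to that set in the metric $\max_\nu\|\cdot\|$.

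Let $\rho(Z)>0$. The combined list $(Z,Z')$ of $2N$ points is generic for almost every $Z'$. Indeed, independent evaluations can always be completed to a basis by further evaluations, so each relevant determinant is a nonzero polynomial in $Z'$. Fix such a $Z'$ at distance less than $\rho(Z)$ from $Z$.

A polynomial acts on $\mathbb C^N\oplus\mathbb C^N$ by multiplication by its values on $Z$ and $Z'$, respectively. Besides the standard inner product, define the Hermitian form
\[
[(\mathbf x,\mathbf x'),(\mathbf y,\mathbf y')]=\mathbf x^\dagger\mathbf y-\mathbf x'^\dagger\mathbf y'.
\]
For both, the adjoint of $p$ is $\bar p$. A subspace is \emph{isotropic} if this form vanishes on it. Such a subspace has dimension at most $N$.

For a nonzero real $p\in\mathcal P_{2b^s}$, put $\phi_p(\mathbf v)=[\mathbf v,p\mathbf v]$. The \emph{index} of $\phi_p$ on a space is the largest dimension of a subspace on which it is positive definite. Passing to a subspace lowers the index by at most the codimension. We claim that
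\begin{equation}\label{eq:index}
\phi_p\text{ has index at least }N-\kappa\text{ on }\mathbb C^{2N}.
\end{equation}
If $p(\zeta_\nu)p(\zeta'_\nu)\le0$, then $p$ has a zero on the segment from $\zeta_\nu$ to $\zeta'_\nu$. Moving each such $\zeta_\nu$ to that zero leaves $Z$ generic, so there are fewer than $\kappa$ such $\nu$. For every other $\nu$, one of the diagonal coefficients $p(\zeta_\nu)$ and $-p(\zeta'_\nu)$ of $\phi_p$ is positive. This proves \eqref{eq:index}.

\textbf{Step 2} (Room for a new tile): A \emph{tile of size $m$} is a subspace $\mathcal P_m\mathbf v$ of dimension $m^D$. Let $m\in\{b,b^2,\dots,b^s\}$, and let $\mathcal W=\bigoplus_i\mathcal P_{m_i}\mathbf v_i$ be an isotropic direct sum of tiles. Suppose that each tile either has size at least $bm$ or has size $m$. Let $w_0$ and $w_1$ be the total dimensions of the two kinds, and assume that
\begin{equation}\label{eq:room}
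N-w_0>\epsilon N,\qquad2^{D+2}w_1\le N-w_0 .
\end{equation}
In this step and the next, we show that one more tile of size $m$ can be added. Define
\[
\mathcal W^+=\sum_i\mathcal P_{m_i+m}\mathbf v_i,\qquad\mathcal W^-=\bigoplus_{i:\,m_i\ge bm}\mathcal P_{m_i-2m}\mathbf v_i .
\]
Since $(1+1/b)^D\le1+2D/b$ and $(1-2/b)^D\ge1-2D/b$, their dimensions satisfy
\[
w^+\le(1+2D/b)w_0+2^Dw_1,\qquad w^-\ge(1-2D/b)w_0 .
\]
Let $\mathcal A$ be the space of vectors orthogonal to $\mathcal W^+$ for both the standard inner product and the form $[\cdot,\cdot]$. The sum $\mathcal A\oplus\mathcal W^-$ is direct and has codimension at most $2w^+-w^-$.

Let $p\in\mathcal P_{2m}$ be real and nonzero. Since $p\mathcal W^-\subseteq\mathcal W$, we have $\phi_p(\mathbf v+\mathbf w)=\phi_p(\mathbf v)$ for $\mathbf v\in\mathcal A$ and $\mathbf w\in\mathcal W^-$. So $\phi_p$ has the same index on $\mathcal A$ as on $\mathcal A\oplus\mathcal W^-$. By \eqref{eq:index} and \eqref{eq:room}, this index is at least
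\begin{equation}\label{eq:big}
N-\kappa-2w^++w^-\ \ge\ (N-w_0)-2^{D+1}w_1-\frac{6DN}b-\kappa\ >\ \frac{\epsilon N}4-\kappa\ \ge\ (\kappa+1)^3 .
\end{equation}

\textbf{Step 3} (A common zero): We find a unit vector in $\mathcal A$ at which all these forms vanish. Results of this type for forms of large index are known in control theory \cite[Ch.~20]{AS}; we give a direct argument.

Let $p_1,\dots,p_r$ be the monomials in $\mathcal P_{2m}$, so that $r\le\kappa$, and put $\Phi=(\phi_{p_1},\dots,\phi_{p_r})$. Let $\mathcal A'\subseteq\mathcal A$ have codimension at most $(\kappa+1)^3$ in $\mathcal A$. By \eqref{eq:big}, every nonzero real combination of the components of $\Phi$ takes a positive value on $\mathcal A'$. By separation, the origin lies in the convex hull of the image under $\Phi$ of the unit sphere of $\mathcal A'$. By Carath\'eodory's theorem, it lies in the convex hull of the images of a family of at most $r+1$ unit vectors.

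Choose $r+1$ such families in turn. Require each new vector $\mathbf e$ to satisfy $\mathbf e'^\dagger\mathbf e=0$ and $[\mathbf e',p_i\mathbf e]=0$ for all $i$ and all vectors $\mathbf e'$ of earlier families. This imposes at most $r(r+1)^2\le(\kappa+1)^3$ linear conditions, so the choice is possible. The colorful Carath\'eodory theorem \cite{Bar} states that if each of $r+1$ sets in $\mathbb R^r$ has the origin in its convex hull, then so does some selection of one point from each set. We obtain vectors $\mathbf e_j$, one from each family, and weights $t_j\ge0$ of sum one with $\sum_jt_j\Phi(\mathbf e_j)=\mathbf 0$. All cross terms vanish, so $\mathbf v=\sum_j\sqrt{t_j}\,\mathbf e_j\in\mathcal A$ is a unit vector with $\Phi(\mathbf v)=\mathbf 0$.

For $p,p'\in\mathcal P_m$ we have $[p\mathbf v,p'\mathbf v]=[\mathbf v,\bar pp'\mathbf v]=0$. Also, $\mathcal P_m\mathbf v$ is orthogonal to $\mathcal W$ in both senses, since $\mathcal P_m\mathcal W\subseteq\mathcal W^+$. Thus $\mathcal W\oplus\mathcal P_m\mathbf v$ is direct and isotropic. Finally, $\Phi(\mathbf v)=\mathbf 0$ is a nontrivial linear relation among the evaluations on $\mathcal P_{2m}$ at the points in the support of $\mathbf v$. By genericity that support has more than $(2m)^D$ points. No nonzero member of $\mathcal P_m$ vanishes on it, so $\mathcal P_m\mathbf v$ is a tile of size $m$.

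\textbf{Step 4} (The unitary): Start from $\mathcal W=\{\mathbf 0\}$ and run through the sizes $m=b^s,b^{s-1},\dots,b$. At each size, add tiles as long as \eqref{eq:room} holds. Unless $N-\dim\mathcal W$ is already at most $\epsilon N$, each size multiplies it by a factor of at most $1-2^{-D-2}$. By the choice of $s$, we end with $\dim\mathcal W\ge(1-\epsilon)N$.

Isotropy means that $\|\mathbf x\|=\|\mathbf x'\|$ for all $(\mathbf x,\mathbf x')\in\mathcal W$. Hence $\mathbf x'\mapsto\mathbf x$ is a well-defined isometry on a subspace of $\mathbb C^N$. Extend it to a unitary $\mathbf S$. The space $\mathcal W^\circ=\bigoplus_i\mathcal P_{m_i-1}\mathbf v_i$ has dimension at least $(1-D/b)\dim\mathcal W\ge(1-2\epsilon)N$, and every coordinate function maps it into $\mathcal W$. So $\mathbf Z_i\mathbf S\mathbf x'=\mathbf S\mathbf Z'_i\mathbf x'$ whenever $(\mathbf S\mathbf x',\mathbf x')\in\mathcal W^\circ$. Let $\boldsymbol\Pi$ be the orthogonal projection onto the space of these $\mathbf x'$. Then $\mathbf S^\dagger\mathbf Z_i\mathbf S\boldsymbol\Pi=\mathbf Z'_i\boldsymbol\Pi$, and taking adjoints proves the lemma.

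\section{Blind IA for the Single-Antenna Interference Channel}\label{app:ex}

This example does not use Lemma \ref{lem:rank}, and it proves the lower bound in Corollary \ref{cor:siso}. Let $D=2(K-2)$ and $m\ge2$, and use $N=2m^D$ modes.

\subsubsection{Transmit beamforming design}
A user divides its output by the gain of one interferer in the current mode. In mode $\nu$, the desired gain is then $g_0(\nu)$ and the interfering gains are $1,g_1(\nu),\dots,g_{K-2}(\nu)$. The $g_i(\nu)$ have a joint density. Let $\zeta_\nu\in\mathbb R^D$ list the real and imaginary parts of $g_1(\nu),\dots,g_{K-2}(\nu)$. With $\mathcal P_r$ as in Appendix \ref{app:rank}, put
\[
\mathcal E_r=\{(p(\zeta_1),\dots,p(\zeta_N)):p\in\mathcal P_r\}.
\]
Almost surely, $\mathcal E_m$ has dimension $N/2$ and none of its nonzero vectors has $N/2$ zero entries. Let $\mathbf S$ be the unitary reflection that equals $+1$ on $\mathcal E_m$ and $-1$ on $\mathcal E_m^\perp$.

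Each $\mathbf Z_i$ maps $\mathcal E_{m-1}$ into $\mathcal E_m$ and $\mathcal E_{m+1}^\perp$ into $\mathcal E_m^\perp$. So $\mathbf Z_i\mathbf S-\mathbf S\mathbf Z_i$ vanishes on $\mathcal E_{m-1}\oplus\mathcal E_{m+1}^\perp$. Let $\boldsymbol\Pi$ be the orthogonal projection onto this space. Taking adjoints and linear combinations gives
\begin{equation}\label{eq:comm}
\boldsymbol\Pi(\mathbf{GS}-\mathbf{SG})=\mathbf 0,\qquad\rank\boldsymbol\Pi\ge N-(m+1)^D+(m-1)^D,
\end{equation}
for the diagonal matrix $\mathbf G$ of gains of every interferer.

For the desired link, $\mathbf G_0\mathbf S-\mathbf S\mathbf G_0$ is invertible almost surely. Its determinant is a polynomial in $g_0$, so one example suffices. Let $g_0$ be the indicator of the first $N/2$ modes. Then $\mathbf G_0\mathcal E_m$ is the coordinate subspace of those modes, which meets $\mathcal E_m$ only at zero. So the block of $\mathbf G_0$ from $\mathcal E_m$ to $\mathcal E_m^\perp$ is invertible, and so is its adjoint. Up to factors $\pm2$, these are the two nonzero blocks of the commutator.

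Serve a set of states of probability at least $1-\alpha$ on which all gains, their reciprocals, and the inverse of this commutator are uniformly bounded. Quantize these states to precision $P^{-1/2}$ as in Section \ref{sec:emu}, and let $\bar{\mathbf S}$ be the tensor product of the reflections of all quantized states. Transmitter $j$ sends $\mathbf s_j\in\mathbb C^Q$ in a first block and $\bar{\mathbf S}\mathbf s_j$ in a second block.

\subsubsection{Mode switching patterns at receivers}
In both blocks, each user switches along the coordinate of its own quantized state. Call its two normalized outputs $\mathbf y^{(1)}$ and $\mathbf y^{(2)}$.

\subsubsection{Interference cancellation and achievable DoF}
Write $\bar{\mathbf S}=\mathbf S\otimes\mathbf R$, with the user's own factor first. The user computes
\[
(\boldsymbol\Pi\otimes\mathbf R^\dagger)\big(\mathbf y^{(2)}-\bar{\mathbf S}\mathbf y^{(1)}\big)
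=\big(\boldsymbol\Pi(\mathbf G_0\mathbf S-\mathbf S\mathbf G_0)\otimes\mathbf I\big)\mathbf s_k+\mathbf e .
\]
The interference at the quantized state has vanished by \eqref{eq:comm}. The vector $\mathbf e$ collects noise and quantization error, and its covariance is bounded independently of $P$ and $Q$. The desired signal has $Q\rank\boldsymbol\Pi$ singular values bounded away from zero, and $2Q$ slots were used. The coding argument of Section \ref{sec:emu} gives
\[
d_\Sigma\ge\frac K2\left(1-\frac{(m+1)^D-(m-1)^D}{2m^D}\right).
\]
For fixed $K$ the loss is $O(1/m)$. Taking the largest $m$ that the available modes allow proves Corollary \ref{cor:siso}. For $K=3$ the bound is $3/2-3/m$ with $2m^2$ modes. It exceeds the linear value $6/5$ of \cite{Wang} when $m\ge11$.

\end{document}
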